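\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of magnetic Zoll rigidity]{A short proof of the rigidity of Zoll magnetic systems on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Magnetic flows, Zoll systems, action}

\begin{abstract}
We give an elementary proof of the rigidity theorem of Asselle and Lange for Zoll magnetic systems, in the stronger form due to Asselle and Benedetti: if a non-zero magnetic field on a closed oriented surface is Zoll at arbitrarily low energies, then both the field and the Gaussian curvature are constant. We show that the action of a single turn of the particle cannot depend on the initial condition, and read off the field and the curvature from its Taylor expansion.
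\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Sigma$ is a closed, connected, oriented surface carrying a \textit{magnetic system} $(g,f)$, that is, a Riemannian metric $g=\langle\cdot,\cdot\rangle$ together with a smooth real function $f$. We write $K$ for the Gaussian curvature, $\mu_g$ for the area form, and $v\mapsto v^\perp$ for the positive rotation by a right angle. The $(g,f)$-\textit{geodesics} are the unit speed solutions of
\begin{equation}
\nabla_{\dot\gamma}\dot\gamma=f(\gamma)\,\dot\gamma^\perp .
\label{magnetic}
\end{equation}
Their velocities are the orbits of a flow on the unit tangent bundle $S\Sigma$. Physically, $\gamma$ is the path of a charge in the magnetic field $f$, and replacing $f$ with $\lambda f$ amounts to giving the charge speed $1/\lambda$.

\begin{dfn}
We say that $(g,f)$ is \textit{Zoll} if the orbits of this flow are those of a free circle action on $S\Sigma$.
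\end{dfn}

\begin{rmk}
\label{rmk:period}
We shall only use that all orbits are closed and that the minimal period $P:S\Sigma\to(0,+\infty)$ is continuous. To check continuity at $v$, cut the loop $s\mapsto s\cdot v$, $s\in S^1$, into finitely many arcs, each inside a flow box. For $u$ near $v$ the corresponding arcs of $s\mapsto s\cdot u$ lie in the same boxes. The increments of the time coordinates along them are continuous in $u$, and they add up to $\pm P(u)$ because the action is free.

We also recall why $(g,0)$ can be Zoll only if $\Sigma=S^2$. By continuity of $P$, the prime closed geodesics starting at a point $q$ all define the same $\alpha\in\pi_1(\Sigma,q)$, and reversing one of them gives $\alpha^2=1$. Their lifts to the universal cover thus close up within length $2\max P$, so the universal cover is compact by the Hopf--Rinow theorem.\qed
\end{rmk}

If $K$ and $f$ are constant, then $(g,\lambda f)$ is Zoll whenever $\lambda^2f^2+K>0$. For a single value of $\lambda$ there are many other examples, on the torus \cite{AB21,ABB} and in every genus \cite{BP}. Asselle and Lange found that the picture changes when many values of $\lambda$ are prescribed. Their main theorem involves a threshold $h(g,f)$, which is $0$ for the torus and $(2c)^{-1/2}$ in higher genus, $c$ being the Ma\~n\'e critical value of the universal cover.

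\begin{thm}[Asselle--Lange \cite{AL}]
\label{thm:AL}
Suppose that $\Sigma$ has positive genus and that $(g,\lambda_nf)$ is Zoll for all $n\in\Z$, where $\lambda_n\downarrow h(g,f)$ as $n\to-\infty$ and $\lambda_n\uparrow+\infty$ as $n\to+\infty$. Then $K$ and $f$ are constant.
\end{thm}

By Remark \ref{rmk:period} these hypotheses exclude $f\equiv0$. Theorem \ref{thm:AL} is therefore contained in the following later result, which is the one we prove.

\begin{thm}[Asselle--Benedetti {\cite[Theorem 1.9]{AB22}}]
\label{thm:main}
Let $\Sigma$ have any genus, and let $f\not\equiv0$. If $(g,\lambda_nf)$ is Zoll along a sequence $\lambda_n\to+\infty$, then $K$ and $f$ are constant.
\end{thm}

The proof in \cite{AL} depends on the genus. On the torus it combines the persistence of minimizing geodesics, Innami's characterization of flat tori, two existence theorems for closed orbits, a dichotomy between short and long orbits, and a drift estimate. In higher genus it rests on the equality case of an inequality between helicity and the Ma\~n\'e critical value. The proof in \cite{AB22} builds a Hamiltonian normal form up to order $\lambda^{-4}$ by Moser's method, takes a short closed orbit from a theorem of Ginzburg \cite{Gin}, and derives a contradiction from the drift of the orbits. The recent extension to symplectic magnetic fields in any dimension \cite{BBS} also uses an existence theorem, a normal form and a drift analysis.

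Our proof needs none of these. Its tools are the implicit function theorem, the first variation formula, and the second order expansion of a metric in normal coordinates. Given $v\in S_q\Sigma$ with $f(q)>0$, and a large $\lambda=1/\eps$, we follow the $(g,\lambda f)$-geodesic with initial velocity $v$ for one turn, and close it up along the Riemannian geodesic through $q$ normal to $v$. Let $\eps a_\eps(v)$ be the length of the turn minus the flux through the resulting loop. There are two steps:
\begin{itemize}
\item Comparison with circles gives $a_\eps\to\pi/f$, and $a_\eps=\pi-\frac\pi4K\eps^2+O(\eps^3)$ if $f\equiv1$. This is done in Section \ref{section:2}.
\item The critical points of $a_\eps$ are exactly the vectors whose orbit closes after one turn, and in a Zoll system this is an open condition. This is done in Section \ref{section:3}.
\end{itemize}
Since $a_\eps$ has a local minimum, it is then constant, and so are $f$ and $K$.

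Several of the underlying ideas are borrowed. Finding the closed orbits of a nearly periodic flow as critical points of a finite-dimensional action goes back to Weinstein \cite{Wei} and, for magnetic flows, to Ginzburg \cite{Gin}. Starting from one short orbit near the maximum of $f$ and propagating it by the Zoll property is the scheme of \cite{AL,AB22}. The constancy of the action on the orbits of a Zoll system is central to \cite{BK,ABB}, and the leading term of the action serves to localize closed orbits in \cite{ABM}. That first $f$ and then $K$ govern the motion was shown by Arnold \cite{Arn}, and our rescaling is the one familiar from small spheres of constant mean curvature \cite{Ye}. What we add is the way of closing the loop, which gives an exact and very simple formula for $\diff a_\eps$, and the observation that the values of $a_\eps$ already imply rigidity, so that no drift has to be computed.

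\section{The action of one turn for large values of $\lambda$}
\label{section:2}

From now on $\eps=1/\lambda$, and $q$ always denotes the foot point of the unit vector $v$. For $N\subset\Sigma$ we write $SN$ for the set of unit vectors based in $N$. This section reduces Theorem \ref{thm:main} to the next proposition, constructs the functions appearing in it, and proves its first two assertions.

\begin{prop}
\label{prop:action}
Let $N\subset\Sigma$ be open with $\inf_Nf>0$. For all small $\eps>0$ there are smooth functions $a_\eps:SN\to\R$ with the following properties.
\begin{enumerate}[a)]
\item $a_\eps(v)\to\pi/f(q)$ uniformly on $SN$ as $\eps\to0$.
\item If $f\equiv1$, then $a_\eps(v)=\pi-\frac\pi4K(q)\,\eps^2+O(\eps^3)$ for every $v\in SN$.
\item If $(g,f/\eps)$ is Zoll, then the set of critical points of $a_\eps$ is open.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
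Equation \eqref{magnetic} is unchanged if we reverse both the orientation and the sign of $f$, and a positive factor of $f$ can be absorbed into the $\lambda_n$. So we may assume that $\max f=1$. Let $N$ be a component of $\{f>\frac13\}$ containing a maximum point, and put $\eps_n=1/\lambda_n$. The set $C=N\cap\{f\geq\frac12\}$ is compact.

By a), for large $n$ the minimum of $a_{\eps_n}$ over $SC$ is close to $\pi$, whereas $a_{\eps_n}$ is close to $2\pi$ where $f=\frac12$. The minimum is therefore attained in the interior, at a critical point. By c), the critical set of $a_{\eps_n}$ is open as well as closed in the connected manifold $SN$. Hence $a_{\eps_n}$ is constant.

Letting $n\to+\infty$ in a), we obtain $f\equiv1$ on $N$. Thus $N=C$ is open and closed, and $N=\Sigma$. Finally, by b), $K$ is the pointwise limit of the constants $4(\pi-a_{\eps_n})/(\pi\eps_n^2)$.
\end{proof}

We now construct $a_\eps$. Let $D\subset\R^2$ be the closed disk of radius $3/\inf_Nf$ about the origin. For $v\in S\Sigma$ and small $\eps>0$ consider the chart
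$$E:D\to\Sigma,\qquad E(x)=\exp_q\big(\eps x_1v+\eps x_2v^\perp\big),$$
and the magnetic system $g_{v,\eps}=\eps^{-2}E^*g$, $f_{v,\eps}=f\circ E$ on $D$. If $g_{ij}$ are the coefficients of $g$ in the normal coordinates given by the frame $(v,v^\perp)$, then $g_{v,\eps}$ has coefficients $g_{ij}(\eps x)$. Hence the family $(g_{v,\eps},f_{v,\eps})$ is smooth in $(v,\eps)$ across $\eps=0$, where it is the Euclidean metric with the constant function $b=f(q)$.

Let $x(t)$ be the $(g_{v,\eps},f_{v,\eps})$-geodesic leaving the origin in the direction $(1,0)$. For $\eps>0$ the curve $\gamma_v(t)=E(x(t/\eps))$ is the $(g,f/\eps)$-geodesic with initial velocity $v$. For $\eps=0$ and $q\in\overline N$ we have the circle
\begin{equation}
x(t)=b^{-1}(\sin bt,\,1-\cos bt),
\label{circle}
\end{equation}
which lies in the interior of $D$ and crosses the $x_2$-axis transversally at time $2\pi/b$. By the implicit function theorem and the compactness of $S\overline N$, there are $\eta>0$ and smooth functions $\tau,\delta$ of $(v,\eps)$, defined near $S\overline N\times\{0\}$, such that $x(\tau)=(0,\delta)$ and
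\begin{equation}
\tau\ \text{is the only zero of}\ x_1\ \text{in the interval}\ |t-2\pi/f(q)|<\eta .
\label{unique}
\end{equation}
Let $\ell$ be the loop formed by $x|_{[0,\tau]}$ and the segment from $(0,\delta)$ back to the origin. We define
\begin{equation}
a_\eps(v):=\A(g_{v,\eps},f_{v,\eps}):=\tau-\int_\ell\vartheta,
\label{action}
\end{equation}
where $\vartheta$ is any primitive of $f_{v,\eps}\,\mu_{g_{v,\eps}}$ on $D$. Notice that the segment contributes to the flux but not to the length. Taking for $\vartheta$ the primitive given by the Poincar\'e lemma, we see that $a_\eps(v)$ is smooth in $(v,\eps)$ near $S\overline N\times\{0\}$. The same recipe defines $\A$, as a smooth function of the parameters, for any smooth family of magnetic systems on $D$ close to one of the Euclidean systems above.

\begin{proof}[Proof of Proposition \ref{prop:action}, a) and b)]
For the circle \eqref{circle} we find
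$$a_0(v)=\frac{2\pi}b-b\cdot\frac{\pi}{b^2}=\frac\pi b .$$
As $S\overline N$ is compact, this gives a).

Now let $f\equiv1$, and fix $v$. Denote by $G_k$ the metric of constant curvature $k$, written in normal coordinates. For small $k$ the $(G_k,1)$-geodesics are geodesic circles of length $L=2\pi/\sqrt{1+k}$, and the area $A$ they enclose satisfies $L+kA=2\pi$ by Gauss--Bonnet (for $k=0$ we have $A=\pi$). Therefore
\begin{equation}
\A(G_k,1)=L-A=\frac{2\pi}{1+\sqrt{1+k}}=\pi-\frac\pi4k+O(k^2).
\label{model}
\end{equation}
In normal coordinates centered at $q$ every metric has the form
$$\diff x_1^2+\diff x_2^2-\tfrac13K(q)\,(x_1\diff x_2-x_2\diff x_1)^2+O(|x|^3).$$
So $g$ and $G_{K(q)}$ agree to second order at the origin. Rescaling both, we get from Taylor's theorem
$$g_{v,\eps}=G_{\eps^2K(q)}+\eps^3R_\eps,$$
with $R_\eps$ a smooth family of symmetric tensors on $D$. The function $(\eps,\sigma)\mapsto\A(G_{\eps^2K(q)}+\sigma R_\eps,1)$ is smooth near $(0,0)$. Comparing $\sigma=\eps^3$ with $\sigma=0$ yields
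$$a_\eps(v)=\A(G_{\eps^2K(q)},1)+O(\eps^3),$$
and b) follows from \eqref{model}.
\end{proof}

\section{Critical points of the action and the Zoll property}
\label{section:3}

It remains to prove Proposition \ref{prop:action}, c). For this we fix a small $\eps>0$ and work on $\Sigma$. Put $T=\eps\tau$ and $\rho=\eps\delta$, regarded as functions on $SN$, and let $c_v(r)=\exp_q(rv^\perp)$, so that $\gamma_v(T)=c_v(\rho)$. If $\theta$ is a primitive of $\lambda f\mu_g$ on the disk $E(D)$, then \eqref{action} reads
\begin{equation}
\eps a_\eps(v)=\Big(T-\int_0^T\theta(\dot\gamma_v)\,\diff t\Big)+\int_0^\rho\theta(\dot c_v)\,\diff r .
\label{action2}
\end{equation}
The claim will follow from the next lemma, in which the system need not be Zoll.

\begin{lem}
\label{lem:critical}
For all small $\eps>0$, a vector $v\in SN$ is a critical point of $a_\eps$ if and only if $\dot\gamma_v(T(v))=v$ in $S\Sigma$.
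\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:action}, c)]
Let $v$ be critical. By the lemma, $T(v)=mP(v)$ for a positive integer $m$, where $P$ is the minimal period of the Zoll system $(g,f/\eps)$. For $u$ near $v$, the curve $\gamma_u$ is back at its starting point at time $mP(u)$, so $mP(u)/\eps$ is a zero of $x_1$ in the chart of $u$. As $P$ is continuous, this zero still lies in the open interval in \eqref{unique}. Hence $T(u)=mP(u)$, and $u$ is critical by the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:critical}]
Let $w=\dot\gamma_v(T)$, and let $e(r)$ be the parallel field along $c_v$ with $e(0)=v$, so that $\dot c_v=e^\perp$. Take a path $v_s$ in $SN$ with $v_0=v$, write $\partial_s$ for the derivative at $s=0$, and set $Y(r)=\partial_sc_{v_s}(r)$. The two arcs in \eqref{action2} share their endpoints, which move with velocities
$$Z_0=Y(0),\qquad Z_1=Y(\rho)+(\partial_s\rho)\,e(\rho)^\perp .$$
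The same $\theta$ can be used for all small $s$. The first variation of length and Stokes' theorem give
\begin{align*}
\partial_s\Big(T-\int_0^T\theta(\dot\gamma_{v_s})\,\diff t\Big)&=\langle w,Z_1\rangle-\langle v,Z_0\rangle-\theta(Z_1)+\theta(Z_0),\\
\partial_s\int_0^\rho\theta(\dot c_{v_s})\,\diff r&=\theta(Z_1)-\theta(Z_0)+\lambda\int_0^\rho f(c_v)\,\mu_g(Y,e^\perp)\,\diff r .
\end{align*}
The first line has no integral term, since its integrand $\langle\lambda f\dot\gamma_v^\perp-\nabla_{\dot\gamma_v}\dot\gamma_v,\partial_s\gamma_{v_s}\rangle$ vanishes by the equation of motion. Adding the two lines, we obtain
\begin{equation}
\eps\,\partial_sa_\eps(v_s)=\langle w,Z_1\rangle-\langle v,Z_0\rangle+\lambda\int_0^\rho f(c_v)\,\langle Y,e\rangle\,\diff r .
\label{variation}
\end{equation}
If $w=v$, then $\rho=0$ and $Z_1-Z_0$ is orthogonal to $v$. So \eqref{variation} vanishes for every path, and $v$ is critical.

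Conversely, let $v$ be critical. We test \eqref{variation} on two paths. As $\eps\to0$, we have $\rho=\eps\delta\to0$ in $C^1$ because $\delta$ is smooth in $(v,\eps)$. Also $\langle w,e(\rho)\rangle\to1$, because in the chart $E$ the directions of both vectors tend to $(1,0)$. Both limits are uniform on $S\overline N$, so ``small $\eps$'' below does not depend on $v$.

First move $v$ sideways, taking $v_s=e(s)$. Then $c_{v_s}(r)=c_v(r+s)$, so $Y=e^\perp$ and \eqref{variation} becomes
$$0=(1+\partial_s\rho)\,\langle w,e(\rho)^\perp\rangle .$$
For small $\eps$ both $1+\partial_s\rho$ and $\langle w,e(\rho)\rangle$ are positive. Hence $w=e(\rho)$.

Next move $v$ forwards, taking for $v_s$ the velocity of $s\mapsto\exp_q(sv)$. Since $v_s^\perp$ is parallel along this geodesic, $Y$ is the Jacobi field with $Y(0)=v$ and $\nabla_rY(0)=0$. That is, $Y=je$, where
$$j''+K(c_v)\,j=0,\qquad j(0)=1,\qquad j'(0)=0 .$$
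As $w=e(\rho)$, formula \eqref{variation} becomes
$$0=j(\rho)-1+\lambda\int_0^\rho f(c_v)\,j\,\diff r=\int_0^\rho\big(j'+\lambda f(c_v)\,j\big)\,\diff r .$$
On $|r|\leq|\rho|$ we have $j\to1$, $j'\to0$ and $f(c_v)\to f(q)\geq\inf_Nf$ uniformly as $\eps\to0$. The last integrand is therefore positive for small $\eps$, which forces $\rho=0$. Thus $w=e(0)=v$.
\end{proof}

\begin{thebibliography}{12}

\bibitem{Arn}
V.~I. Arnold.
\newblock Remarks concerning the Morse theory of a divergence-free vector field, the averaging method, and the motion of a charged particle in a magnetic field.
\newblock {\em Proc. Steklov Inst. Math.}, 216:3--13, 1997.

\bibitem{AB21}
L.~Asselle and G.~Benedetti.
\newblock Integrable magnetic flows on the two-torus: Zoll examples and systolic inequalities.
\newblock {\em J. Geom. Anal.}, 31(3):2924--2940, 2021.

\bibitem{AB22}
L.~Asselle and G.~Benedetti.
\newblock Normal forms for strong magnetic systems on surfaces: trapping regions and rigidity of Zoll systems.
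\newblock {\em Ergodic Theory Dynam. Systems}, 42(6):1871--1897, 2022. arXiv:2003.09141.

\bibitem{ABB}
L.~Asselle, G.~Benedetti, and M.~Berti.
\newblock Zoll magnetic systems on the two-torus: a Nash--Moser construction.
\newblock {\em Adv. Math.}, 452:109826, 2024.

\bibitem{AL}
L.~Asselle and C.~Lange.
\newblock On the rigidity of Zoll magnetic systems on surfaces.
\newblock arXiv:1910.03285, 2019.

\bibitem{ABM}
V.~Assenza, G.~Benedetti, and L.~Macarini.
\newblock Periodic magnetic geodesics with every low energy: existence and localization.
\newblock arXiv:2609.21931, 2026.

\bibitem{BBS}
G.~Benedetti, J.~Bimmermann, and S.~Sanjay.
\newblock On the rigidity of Hamiltonians which are Zoll near a minimum, with an application to magnetic systems and almost-K\"ahler manifolds.
\newblock arXiv:2604.06951, 2026.

\bibitem{BK}
G.~Benedetti and J.~Kang.
\newblock On a systolic inequality for closed magnetic geodesics on surfaces.
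\newblock arXiv:1902.01262, 2019.

\bibitem{BP}
J.~Bohr and G.~P. Paternain.
\newblock Zoll magnetic structures and ruled surfaces.
\newblock arXiv:2606.25173, 2026.

\bibitem{Gin}
V.~L. Ginzburg.
\newblock New generalizations of Poincar\'e's geometric theorem.
\newblock {\em Funktsional. Anal. i Prilozhen.}, 21(2):16--22, 1987.

\bibitem{Wei}
A.~Weinstein.
\newblock Bifurcations and Hamilton's principle.
\newblock {\em Math. Z.}, 159:235--248, 1978.

\bibitem{Ye}
R.~Ye.
\newblock Foliation by constant mean curvature spheres.
\newblock {\em Pacific J. Math.}, 147(2):381--396, 1991.

\end{thebibliography}

\end{document}
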